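# Synthesizing Conventions for Decoupled Omega-Regular Objectives

Claude

*Autonomous unpublished manuscript*

**Abstract.** In decoupled planning, each objective is handed to its own agent, and a random scheduler decides whose move is executed. Avni, Henzinger, Mallik, Sadhukhan, and Thejaswini introduced this framework. They gave *conventions* for choosing the agents' policies that suffice for liveness objectives on strongly connected graphs, and handled safety by communication. We determine exactly when a convention exists. The characterization covers every finite library of ω-regular objectives, safety included, on every turn-based stochastic game, with unboundedly many agents and no communication channel. It makes convention synthesis decidable. For safety and parity objectives the problem is PSPACE-complete, even if the convention must serve all of the exponentially many realizable combinations of objectives. For LTL it is 2EXPTIME-complete, like monolithic synthesis. We also settle the relative power of the framework's three policy classes. Randomized, infinite-memory policies that know when they were scheduled can always be replaced by deterministic, finite-memory policies that see only the path. Policies that know the number of agents and the whole schedule are strictly stronger.

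## 1 Introduction

A controller usually has to meet several objectives at once. In the decoupled framework of Avni et al. [1], nobody designs a controller for their conjunction. Each objective goes to an agent, which selects a policy without knowing which other objectives are present. At runtime, a random scheduler picks one agent per step and executes its move. A *convention* is a rule for selecting the policies. It is *sound* if the resulting path almost surely satisfies every objective.

The conventions of [1] treat Büchi, co-Büchi, and parity objectives on strongly connected graphs, using three levels of knowledge. *Path-aware* policies see only the path. *Scheduled-aware* policies also know when they were scheduled. *Full history-aware* policies know the number of agents and who was scheduled at each step. Safety is handled, under an extra assumption, by a shield through which the agents exchange their safe moves.

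These results are sufficient conditions. They leave open which instances can be decoupled at all, whether the three levels differ in power, and what happens when the controller faces an environment. The following examples show that the answers depend on the graph and on which objectives may occur together.

*Example 1.* A robot starts in a lobby with three one-way exits $e_1,e_2,e_3$. Objective $\varphi_i$ is to take, eventually, an exit other than $e_i$. Any two of these objectives are compatible, but all three are not. We call the set of objectives held by the agents the *team*. Several agents may hold the same objective.

Let the lobby have two vertices, each with edges to itself, to the other, and to all exits. Suppose that every team has exactly two objectives. Then there is a sound path-aware convention. At times $t\equiv i \pmod 3$, the holders of $\varphi_i$ propose to switch lobby vertices, and everyone else proposes to stay. Each switch reveals an objective. Once two different objectives are revealed, everyone takes the exit that suits both. No shield is needed. ∎

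*Example 2.* Keep the lobby, but also allow teams with one objective. Now no scheduled-aware convention is sound. A lone holder of $\varphi_1$ must take some exit $e_j$, $j\ne1$, with positive probability. It does the same next to a holder of $\varphi_j$ that has not yet been scheduled.

Full history-aware agents succeed. They test for each objective until it is revealed or every agent has been scheduled without revealing it. ∎

*Example 3.* Return to teams of two objectives, but shrink the lobby to one vertex with a self-loop. Now no convention of any class is sound. Among all systems with two agents, take a shortest run of positive probability that leaves the lobby. Say a holder of $\varphi_i$ takes $e_j$, where $j\neq i$ by soundness. Give the other agent $\varphi_j$ and keep the schedule. By minimality nobody leaves earlier, so $e_j$ is again taken with positive probability. ∎

> *We seek an algorithm that decides whether a sound convention exists, and constructs one if it does.*

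We give such an algorithm for each of the three policy classes. Its input is a stochastic game, a finite library of objectives, and a family of teams. The results are as follows.

- A sound scheduled-aware convention exists if and only if the initial vertex lies in an explicit fixed point. In that case there is a deterministic, finite-memory, path-aware one (Thm. 1).
- A variant of the fixed point characterizes full history-aware conventions (Thm. 3). Their additional power is the ability to establish that an objective is absent.
- Convention synthesis is PSPACE-complete for safety and parity objectives, and 2EXPTIME-complete for LTL (Thm. 4).

The main difficulty is to account for all conventions. Scheduled-aware agents accumulate private, mutually incomparable information without bound, which is the usual source of undecidability in distributed synthesis. We show that whenever an agent acts on such information, the same path can be explained by copies of agents from other teams. A second difficulty is that there may be exponentially many teams to tell apart. We show that linearly many updates of the agents' common knowledge always suffice.

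*Design choices.* (i) The library is public, but the team is not. Taking the library of all parity objectives on a graph, for instance, gives a convention for the whole class. (ii) A library entry may be used by any number of agents. Path-aware and scheduled-aware policies may not depend on the number of agents, which is the modularity that motivates them in [1]. (iii) Our conventions work for every fair scheduler, while our impossibility results hold already for uniform schedulers.

### Related Work

The closest work is [1]. Its negative results show that arbitrary winning policies need not compose, and it explicitly leaves aside lower bounds on conventions. Other modular methods are strategy templates [2] and auction-based scheduling [3], recently extended to many objectives [4]. They use different composition mechanisms.

Distributed synthesis is undecidable for architectures with incomparable information [5,6]. It is decidable when all actions are public [7,8], which is not the case for the scheduler's choices here. Coalitions of unknown size with a common safety objective are studied in [9].

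We use three known ideas. First, letting public information determine a map from private types to actions is the common-information approach of decentralized control [10]. Second, explaining a run by additional copies of a process is the copycat argument of parameterized verification [11]. Third, recursion over shrinking sets of candidates, with a fixed point at each level, comes from multi-environment MDPs [12–15]. Those models have one controller and one objective, and their PSPACE algorithms bound the recursion depth by the number of explicitly listed candidates. Our setting has many privately informed controllers, an adversary, and possibly exponentially many candidates with conflicting objectives.

## 2 Preliminaries

We write $[N]=\{1,\dots,N\}$.

*Arenas and strategies.* An *arena* $\mathcal G=(V,E,v_{\mathsf{init}})$ is a finite directed graph whose vertices are partitioned into *system*, *environment*, and *random* vertices. Every vertex $v$ has a nonempty set $E(v)$ of successors. A random vertex carries a distribution with support $E(v)$. The graphs of [1] are the arenas with system vertices only.

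Paths start at $v_{\mathsf{init}}$ unless another starting vertex is named. The *turns* of a path $v_0\dots v_n$ are the positions $t<n$ at which $v_t$ is a system vertex. A *strategy* of the system or the environment maps each finite path ending in one of its vertices to a distribution over successors. A system strategy *wins* a set of infinite paths from $v$ if that set has probability 1 against every environment strategy.

*Objectives.* A *basic objective* consists of a set of safe vertices and a colouring $V\to\mathbb N$. An infinite path satisfies it if all its vertices are safe and the largest colour seen infinitely often is even. This includes safety, Büchi, co-Büchi, and parity objectives. Satisfaction is preserved by removing a prefix, and by adding a safe prefix.

General ω-regular objectives become basic in the product of the arena with deterministic parity automata for them. The automata states are functions of the path, so the product gives the agents no new information. We therefore assume basic objectives unless stated otherwise.

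**Fact 1 ([16,17]).** *Consider an arena with $n$ vertices and a conjunction of basic objectives with $k$ colours in total. The set of vertices from which the system wins can be computed in polynomial space, and also in time $(n\cdot k!)^{O(k)}$. A deterministic finite-memory strategy wins from all these vertices.*

Indeed, once unsafe vertices are made losing sinks, the conjunction is a Streett condition, for which almost-sure winning is in coNP [16]. The other claims follow from the results on stochastic parity games in [17] and the usual index appearance record.

## 3 The Convention Synthesis Framework

**Definition 1 (Libraries, teams, deployments).** A *library* is a finite set $L$ of *modules*, each $\ell\in L$ having an objective $\varphi_\ell$. A *team* is a nonempty set $T\subseteq L$, with objective $\varphi_T=\bigwedge_{\ell\in T}\varphi_\ell$. It is *realizable* if the system wins $\varphi_T$ from $v_{\mathsf{init}}$. A *deployment* of $T$ is a surjection $\tau:[N]\to T$, meaning that Agent $i$ runs module $\tau(i)$.

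**Definition 2 (Schedulers and policies, after [1]).** A *scheduler* maps each sequence in $[N]^*$ to a distribution over $[N]$. It is *fair* if all its probabilities are at least some $\epsilon>0$, and *uniform* if they all equal $1/N$. At each turn, a *policy* proposes a successor, possibly at random.

- A *path-aware* policy sees the path so far.
- A *scheduled-aware* policy also sees its own earlier proposals and the earlier turns at which it was scheduled.
- A *full history-aware* policy additionally sees $N$, its own index, and the whole earlier schedule.

**Semantics of composition.** At a turn, the agents draw their proposals independently. The scheduler draws an agent, and that agent's proposal is the next vertex. At other vertices, the environment or chance moves. A *run* records the path, the proposals, and the schedule. A finite run is *possible* if it has positive probability against some environment strategy.

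After a possible run, the composition *induces* a system strategy from the last vertex. This strategy maps each continuation of the path to the conditional distribution of the next vertex. It does not depend on the environment's strategy, since the environment sees only the path.

**Definition 3 (Conventions).** A *convention* assigns a policy to each module. It is *sound* for a family $K$ of teams if $\varphi_T$ holds almost surely for every $T\in K$, every deployment of $T$, every fair scheduler, and every environment strategy.

A convention in [1] may offer several policies per objective. For the question of existence it suffices to keep one.

> **Problem statement: convention synthesis.** Given $\mathcal G$, $L$, $K$, and a policy class, decide whether a convention of that class is sound for $K$, and construct one if so.

The family $K$ is either listed explicitly or is the family $K_{\mathsf{real}}$ of all realizable teams. In the second case, we are asking whether decoupling succeeds whenever monolithic synthesis does. We assume $K\neq\emptyset$.

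## 4 Decoupling via Ballots and Polls

Our conventions maintain a set $U\subseteq K$ of *candidate* teams. Every agent can compute this set, and it always contains the deployed team. For $X\subseteq L$ and $\ell\in L$, let
$$U[X]=\{T\in U: T\cap X\neq\emptyset\},\qquad U[\ell]=U[\{\ell\}],\qquad U[\neg\ell]=U\setminus U[\ell].$$
If exactly the modules in $X$ propose a move and that move is observed, then the team lies in $U[X]$. We use this in two ways. In a *ballot*, every outcome is acceptable to the teams that could have caused it. In a *poll*, one module deviates from a default move, and its deviation is acceptable to all candidates containing it.

A module is *open* in $U$ if it belongs to some but not all teams of $U$. We work in two *modes*: $\mathsf P$ for path-aware and $\mathsf H$ for full history-aware conventions. For $T\in U$, the modules whose polls make progress are
$$R(U,T)=\begin{cases}\text{the open modules that belong to }T&\text{in mode }\mathsf P,\\ \text{all open modules}&\text{in mode }\mathsf H.\end{cases}$$
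In both modes, $R(U,T)=\emptyset$ implies $T=\bigcap U$.

**Definition 4 (Decoupling regions).** Fix a mode. Let $W_d(\emptyset)=V$ for all $d$, and $W_0(U)=\emptyset$ for $U\neq\emptyset$. For $d\geq1$, $U\neq\emptyset$, and $Z\subseteq V$, define the following.

- A *ballot* at a system vertex $v$ is a map $f:L\to E(v)$ with $u\in W_{d-1}(U[f^{-1}(u)])$ for all $u\in E(v)$.
- An open module $\ell$ is *audible* at a system vertex $v$ if $v$ has a successor in $Z$ and at least two successors in $W_{d-1}(U[\ell])$.
- For $T\in U$, the set $D_T(Z)$ consists of the system vertices that have a ballot or at which a module of $R(U,T)$ is audible.
- A path satisfies $\mathsf{Goal}_T(Z)$ if it stays in $Z$ up to and including a visit to $D_T(Z)$, or stays in $Z$ forever and satisfies $\varphi_T$.

The set $Z$ is an *invariant* if:

- **(I1)** Its vertices are safe for every module of $\bigcup U$. For each open $\ell$, we have $Z\subseteq W_{d-1}(U[\ell])$, and in mode $\mathsf H$ also $Z\subseteq W_{d-1}(U[\neg\ell])$.
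- **(I2)** For every $T\in U$, the system wins $\mathsf{Goal}_T(Z)$ from every vertex of $Z$.

We define $W_d(U)$ to be the largest invariant.

The largest invariant exists because $\mathsf{Goal}_T(Z)$ grows with $Z$, so invariants are closed under union. We write $W^{\mathsf P}$ or $W^{\mathsf H}$ to show the mode. Condition (I2) allows each team its own strategy. The following convention combines them.

**The ballot-and-poll convention.** A run is divided into *phases*. Each phase has parameters $(d,U)$ and starts in $Z=W_d(U)$. During the phase, the agents keep a queue of the open modules and simulate a deterministic finite-memory *default strategy*.

If some $T\in U$ has $R(U,T)=\emptyset$, this team is unique, and the default strategy is one that wins $\mathsf{Goal}_T(Z)$. It exists by Fact 1, applied after making $V\setminus Z$ losing sinks and $Z\cap D_T(Z)$ winning sinks. Otherwise, the default strategy is memoryless and chooses a successor in $Z$ whenever there is one.

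At a system vertex $v$, the agents act as follows. All arbitrary choices are fixed in advance.

1. If $v$ has a ballot $f$, each module $\ell$ proposes $f(\ell)$. If $u$ is observed, a phase $(d-1,U[f^{-1}(u)])$ starts.
2. Otherwise, let $a$ be the default move. If no open module is audible, everyone proposes $a$.
3. Otherwise, the first audible module $\ell$ in the queue is *polled* and moved to the back. It proposes a successor $b\neq a$ in $W_{d-1}(U[\ell])$, and all other modules propose $a$. If $b$ is observed, a phase $(d-1,U[\ell])$ starts.
4. In mode $\mathsf H$ only: once every agent has been scheduled in a poll of $\ell$ in this phase, always with outcome the default move, a phase $(d-1,U[\neg\ell])$ starts.

In mode $\mathsf P$, this convention is deterministic, finite-memory, and path-aware. In mode $\mathsf H$, it is deterministic and full history-aware, with finite memory for each $N$.

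**Lemma 1 (Soundness).** *If $v_{\mathsf{init}}\in W_d(K)$, then the ballot-and-poll convention started with $(d,K)$ is sound for $K$.*

Intuitively, a team that is offered infinitely many polls is eventually heard. A team that needs polls but stops being offered them has only one way to stay in $Z$, so it is already following its own winning strategy.

For the converse, we will extract the following object from an arbitrary sound convention.

**Definition 5 (Certificates).** Consider sets $Z(U)\subseteq V$ for $U\subseteq K$, with $Z(\emptyset)=V$. A system vertex is *quiet* for $(U,T)$ if it has a successor in $Z(U)$ and, for each $\ell\in R(U,T)$, exactly one successor in $Z(U[\ell])$. The family is a *certificate* if $v_{\mathsf{init}}\in Z(K)$ and, for every $U$:

- **(C1)** The vertices of $Z(U)$ are safe for every module of $\bigcup U$, and $Z(U)\subseteq Z(U')$ whenever $U'\subseteq U$.
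- **(C2)** For each system vertex $v\in Z(U)$, some $f:L\to E(v)$ has $u\in Z(U[f^{-1}(u)])$ for all $u\in E(v)$.
- **(C3)** For $T\in U$ and $v\in Z(U)$, some strategy wins $\varphi_T$ from $v$ and keeps the path in $Z(U)$ up to and including the first system vertex that is not quiet for $(U,T)$, or forever if there is none.

Put $d^*=|V|+|L|+1$.

**Lemma 2 (Linearly many phases suffice).** *In either mode, if a certificate exists, then $v_{\mathsf{init}}\in W_{d^*}(K)$.*

The bound is independent of $|K|$ because each module needs to be settled only once and each vertex needs only one ballot. Both lemmas are proved in Appendix A.

## 5 Conventions with Path-Aware and Scheduled-Aware Policies

We can now state the main theorem.

**Theorem 1 (Characterization and collapse).** *For every arena, library, and family $K$ of teams, the following are equivalent.*

1. *Some scheduled-aware convention is sound for $K$ when only uniform schedulers are considered.*
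2. *$v_{\mathsf{init}}\in W^{\mathsf P}_{d^*}(K)$.*
3. *Some deterministic, finite-memory, path-aware convention is sound for $K$.*

*Proof (sketch).* It remains to extract a certificate from a convention as in (1). Call a path $U$-ambiguous if its turns split into blocks, each of which could have been played by a single agent of any team in $U$. Let $Z(U)$ be the set of endpoints of such paths. Agents that have never been scheduled provide the maps in (C2). At a quiet vertex, all such agents of a team must propose the same move. If an agent running $\ell$ used its private history to deviate, fresh copies of $\ell$ could explain the other recent turns. The deviation would then be possible for every team in $U[\ell]$, contradicting quietness. The full proof is in Appendix B.1. ∎

Thus knowing when one was scheduled never helps, and neither do randomization and infinite memory. Lemmas 1 and 2 also give a simple sufficient condition.

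**Corollary 1 (A common winning region suffices).** *Suppose that $v_{\mathsf{init}}\in Z$ and that, for every $T\in K$, the system wins $\varphi_T$ from every vertex of $Z$ without leaving $Z$. Then a deterministic, finite-memory, path-aware convention is sound for $K$.*

*Proof.* Setting $Z(U)=Z$ for all $U\neq\emptyset$ gives a certificate, with constant maps in (C2). ∎

With $Z=V$, this covers the Büchi, co-Büchi, and parity settings of [1]. In such settings the library need not even be finite. Call a team *live* if, after every finite path, the system can ensure that the whole path satisfies $\varphi_T$ almost surely.

**Theorem 2 (One convention for all live teams).** *Fix an arena, and take all deterministic parity automata over $V$ as modules. One deterministic path-aware convention is sound for all finite live teams.*

This removes the commonly known memory bound that [1] assumes for specifications beyond parity. The proof, in Appendix B.2, lets agents spell out their modules through their moves, a familiar device from uncoupled dynamics [18].

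## 6 Conventions with Full History-Aware Policies

Example 2 shows that full history-aware conventions are strictly stronger than the other two classes. Rule 4 of our convention accounts for the entire difference.

**Theorem 3 (Characterization with full history).** *For every arena, library, and family $K$ of teams, the following are equivalent.*

1. *Some full history-aware convention is sound for $K$ when only uniform schedulers are considered.*
2. *$v_{\mathsf{init}}\in W^{\mathsf H}_{d^*}(K)$.*
3. *Some deterministic full history-aware convention, with finite memory for each $N$, is sound for $K$.*

Here the policies know $N$, so we cannot add copies of agents during the argument. We instead keep a reserve of agents whose moves have revealed nothing about their modules. The proof is in Appendix C.

## 7 The Complexity of Convention Synthesis

**Theorem 4 (Complexity).** *For each of the three policy classes, and both for explicitly listed $K$ and for $K=K_{\mathsf{real}}$, deciding whether a sound convention exists is*

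1. *PSPACE-complete for basic objectives;*
2. *2EXPTIME-complete for LTL objectives.*

*For explicitly listed $K$, PSPACE-hardness holds already for safety objectives on graphs whose only cycles are self-loops at sinks. A sound convention can be constructed whenever one exists.*

The upper bounds evaluate Definition 4, and Lemma 2 keeps the recursion shallow. The PSPACE lower bound has no environment to play the universal quantifiers, so the scheduler plays them. The obstacle is that any choice offered to the agents also lets them signal. We use teams that almost all intersect, so that one signal excludes at most one team. The proof is in Appendix D.

## 8 Discussion

We characterized the existence of sound conventions for all three policy classes of [1], without a shield, a connectivity assumption, or a closure assumption on the objectives. For LTL, decoupling does not raise the complexity class of synthesis. For parity objectives, a single polynomial-space computation covers all realizable teams and all numbers of agents.

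Our conventions are computed once for the whole library, and they may use strategies for conjunctions of its objectives. The results therefore concern independence of deployment and do not promise cheaper synthesis.

The proof of Thm. 1 needs unboundedly many agents that do not know their number. It does not cover scheduled-aware conventions for one fixed number of agents. Concurrent games and maximal success probabilities also remain open.

## A Appendix for Section 4

We first record a comparison between strategies.

**Lemma 3 (Forced paths).** *Let $\xi,\xi'$ be system strategies from $v$. Let $P$ be a set of finite paths from $v$, along each of which $\xi$ makes every system move with probability 1. Let $B$ be a measurable set of infinite paths all of whose prefixes lie in $P$. Then $\Pr^{\xi'}(B)\le\Pr^{\xi}(B)$ against every environment strategy.*

*Proof.* For the cylinder of a path in $P$, the inequality holds factor by factor. A countable cover of $B$ by cylinders remains a cover when the cylinders of paths outside $P$ are discarded. Take the infimum over covers. ∎

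### A.1 Proof of Lem. 1

Consider a phase $(d,U)$ with $Z=W_d(U)$, and write $D_T=D_T(Z)$ for $T\in U$. We make three observations.

- **(a)** All successors of an environment or random vertex of $Z$ lie in $Z$. This follows from (I2), since such a vertex is not in $D_T$.
- **(b)** A system vertex of $Z$ without a ballot has a successor in $Z$. If the vertex is in $D_T$, this is part of audibility. Otherwise it follows from (I2).
- **(c)** If $R(U,T)\neq\emptyset$, a system vertex of $Z\setminus D_T$ has exactly one successor in $Z$. By (I1), two such successors would make every module of $R(U,T)$ audible.

The default moves in Rules 2 and 3 lie in $Z$. For the memoryless default strategy, this is (b). In the other case, the default strategy wins $\mathsf{Goal}_T(Z)$ for a team whose $D_T$ is just the set of vertices with a ballot. The phase has followed this strategy and has met no such vertex, so the next move stays in $Z$.

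Fix a deployment of a team $T\in K$, a fair scheduler, and an environment strategy. The rules preserve the property that $T\in U$ and the current vertex lies in $W_d(U)$. For Rules 1 and 3, the observed move was proposed by a module of $T$. For Rule 4, no agent runs $\ell$, so $T\in U[\neg\ell]$, and (I1) applies.

Hence all visited vertices are safe for $T$. Since $W_0(U)=\emptyset$, there are at most $d$ phases. It remains to condition on a finite run that starts a phase and to show that, with probability 0, this phase is infinite and $\varphi_T$ fails. An infinite phase visits no vertex with a ballot.

*Case $R(U,T)=\emptyset$.* No polled module belongs to $T$, so all agents follow the default strategy. It wins $\mathsf{Goal}_T(Z)$. An infinite phase avoids $D_T$, so almost surely it satisfies $\varphi_T$.

*Case $R(U,T)\neq\emptyset$.* Suppose that an infinite phase visits $D_T$ infinitely often. Then some $\ell\in R(U,T)$ is audible infinitely often. Whenever $\ell$ is audible but not polled, it advances in the queue, and it moves back only when polled. So $\ell$ is polled infinitely often.

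The probability that the first $m$ polls of $\ell$ occur and all miss a given agent is at most $(1-\epsilon)^m$. Thus, outside a null set, every agent is scheduled in a poll of $\ell$. If $\ell\in T$, Rule 3 ends the phase. If $\ell\notin T$, the mode is $\mathsf H$ and Rule 4 ends it. Therefore, outside a null set, an infinite phase eventually stays in $Z\setminus D_T$.

Now condition on any finite run ending at a vertex $v\in Z\setminus D_T$. Let $\xi'$ be the induced strategy, and let $\xi$ win $\mathsf{Goal}_T(Z)$ from $v$. By (c) and induction on length, $\xi$ makes every system move with probability 1 along every path inside $Z\setminus D_T$. Paths that stay there forever and violate $\varphi_T$ also violate $\mathsf{Goal}_T(Z)$. They are null under $\xi$, and hence under $\xi'$ by Lemma 3. A countable union over finite runs finishes the proof. ∎

### A.2 Proof of Lem. 2

For $U\neq\emptyset$, define
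$$r(U)=|\{v\in V:E(v)\cap Z(U)=\emptyset\}|+|\{\ell\in L:\ell\text{ is open in }U\}|.$$
Neither summand increases when $U$ is replaced by a nonempty subset. Since $r(U)<d^*$, it suffices to show that $Z(U)\subseteq W_d(U)$ whenever $d>r(U)$. We use induction on $d$ and check that $Z(U)$ is an invariant.

If $\ell$ is open in $U$, it is open in neither $U[\ell]$ nor $U[\neg\ell]$. Both sets therefore have smaller rank, so
$$Z(U)\subseteq Z(U[\ell])\subseteq W_{d-1}(U[\ell]),$$
and likewise for $U[\neg\ell]$. Together with (C1), this gives (I1).

By (C3), condition (I2) follows if every system vertex $v\in Z(U)$ that is not quiet for $(U,T)$ lies in $D_T(Z(U))$. There are two cases.

Suppose that $v$ has no successor in $Z(U)$. Take $f$ from (C2), and consider $u\in E(v)$ with $U'=U[f^{-1}(u)]\neq\emptyset$. The vertex $v$ has the successor $u$ in $Z(U')$, so $r(U')<r(U)$. By induction, $u\in W_{d-1}(U')$. Hence $f$ is a ballot.

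Otherwise, $v$ has a successor in $Z(U)$ and, for some $\ell\in R(U,T)$, at least two successors in $Z(U[\ell])$. By the displayed inclusion, $\ell$ is audible at $v$. ∎

## B Appendix for Section 5

### B.1 Proof of Thm. 1

Lemma 1 gives (2)⇒(3), and (3)⇒(1) is immediate. Fix a convention as in (1). By Lemma 2, it suffices to construct a certificate in mode $\mathsf P$. All schedulers below are uniform.

Let $h=v_0\dots v_n$ be a path and $I$ a set of its turns. Run the policy of module $\ell$ along $h$, telling it that it was scheduled exactly at the turns in $I$. We say that $\ell$ *can claim* $I$ on $h$ if, with positive probability, it proposes $v_{t+1}$ at every $t\in I$. We need three properties.

- **(P1)** Every module can claim $\emptyset$. A claim on $h$ remains valid on every extension of $h$. If $\ell$ can claim $I$ on $h$ and $v_n$ is a system vertex, then $\ell$ can claim $I\cup\{n\}$ on $hu$ for some $u$.
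- **(P2)** Let $I_1,\dots,I_N$ partition the turns of $h$, with empty parts allowed. A deployment $\tau$ has a possible run along $h$ that schedules Agent $i$ exactly at $I_i$, for all $i$, if and only if each $\tau(i)$ can claim $I_i$.
- **(P3)** After a possible run of a deployment of $T\in K$, the induced strategy wins $\varphi_T$ from the last vertex.

Property (P1) holds because proposals at unscheduled turns are unconstrained. Property (P2) holds because the probability of a run is the product of the probabilities of its individual draws. For (P3), let the environment follow the run's path and then use an arbitrary strategy. By soundness, $\varphi_T$ holds almost surely conditioned on the run, and so it also holds for the suffix.

Call $h$ *$U$-ambiguous* if its turns can be partitioned into blocks such that, for every block $I$ and every $T\in U$, some module of $T$ can claim $I$. For $U\neq\emptyset$, let $Z(U)$ be the set of last vertices of $U$-ambiguous paths. The path $v_{\mathsf{init}}$ has no turns, so $v_{\mathsf{init}}\in Z(K)$. Also, $Z(U)$ contains all successors of its environment and random vertices, since these moves add no turn.

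Let $h$ be $U$-ambiguous and $T\in U$. Create one agent per block, running a module of $T$ that can claim that block. Add one unscheduled agent for each module of $T$. By (P2), this deployment of $T$ has a possible run along $h$. We call it a *$T$-explanation* of $h$.

**Condition (C1).** Safety follows by applying (P3) to $T$-explanations. A $U$-ambiguous path is $U'$-ambiguous for every $U'\subseteq U$.

**Condition (C2).** Let $h=v_0\dots v_n$ be $U$-ambiguous and end at a system vertex. By (P1), we can choose $f(\ell)$ such that $\ell$ can claim $\{n\}$ on $hf(\ell)$. Adding the block $\{n\}$ shows that $hu$ is $U[f^{-1}(u)]$-ambiguous for every successor $u$.

**Condition (C3).** Let $h$ be $U$-ambiguous, let $T\in U$, and take the strategy induced after a $T$-explanation of $h$. It wins $\varphi_T$ by (P3). Every finite path consistent with it comes from a possible continuation of that run, so we examine these continuations.

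Suppose first that $T$ has no open module. Then every agent's module belongs to every team of $U$. Partitioning the turns by scheduled agent shows that every continuation is $U$-ambiguous, as required.

Suppose now that $T$ has an open module $k$. Consider a vertex that is quiet for $(U,T)$, with successor $a\in Z(U)$. Then
$$a\text{ is its only successor in }Z(U[\ell]),\text{ for every }\ell\in T.\tag{$*$}$$
For open $\ell$, this follows from quietness and (C1). For other $\ell\in T$, use $Z(U[\ell])=Z(U)\subseteq Z(U[k])$.

*Claim.* Consider a possible continuation with path $h'$ whose *new* turns, those not in $h$, all occur at quiet vertices. Then $h'$ ends in $Z(U)$, and every module of $T$ can claim $\{t\}$ on $h'$ for every new turn $t$.

*Proof of claim.* We use induction on the length of $h'$. Environment and random moves preserve the claim. Suppose that $h'$ ends at a quiet vertex, at position $n$, with successor $a\in Z(U)$.

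For each $\ell\in T$, the blocks of $h$ and the singletons of the new turns witness that $h'$ is $U[\ell]$-ambiguous. Indeed, the old blocks work for all teams of $U$, and $\ell$ can claim each singleton. By (P1), $\ell$ can claim $\{n\}$ on some $h'u$. This path is $U[\ell]$-ambiguous too, so $u=a$ by $(*)$. Thus every module of $T$ can claim $\{n\}$ on $h'a$.

It remains to show that the continuation moves to $a$. Suppose that Agent $i$, running $\ell$, is scheduled and moves to $b$. Let $J$ be the set of all turns at which it has been scheduled. This set consists of its block of $h$, if it has one, and some new turns including $n$. By (P2), $\ell$ can claim $J$ on $h'b$. Partition the turns of $h'b$ into $J$, the other blocks of $h$, and singletons for the remaining new turns. This shows that $h'b$ is $U[\ell]$-ambiguous. By $(*)$, $b=a$. ■

The claim gives (C3), so $Z$ is a certificate. ∎

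### B.2 Proof of Thm. 2

Fix a prefix-free binary code for the modules. The agents maintain a set $A$ of registered modules and a word $w$, both initially empty, and a bit $\beta$. Their default strategy is a deterministic strategy that ensures $\varphi_A$ almost surely after the current path. It is arbitrary if $A=\emptyset$. We will always have $A\subseteq T$ for the deployed team $T$, so this strategy exists by liveness and Fact 1, applied to the product arena.

At a system vertex with at least two successors, let $a$ be the default move and $b$ a fixed other successor. A module outside $A$ whose code starts with $w\beta$ proposes $b$. All others propose $a$.

- If $a$ is observed, flip $\beta$.
- If $b$ is observed, append $\beta$ to $w$. If $w$ is now a codeword, register its module and reset $w$. In either case, restart the default strategy.

Inductively, $A\subseteq T$, and if $A\neq T$, the code of some module of $T\setminus A$ properly extends $w$. The number of observed deviations is at most the total length of the codes of $T$. Moreover, while $A\ne T$, some agent proposes a deviation in at least one of any two consecutive branching turns.

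By fairness, almost surely either $A=T$ eventually, or there are only finitely many branching turns. In the first case, all agents follow a strategy that ensures $\varphi_T$. For the second case, condition on a finite run. Apply Lemma 3 to the continuations without a branching turn, comparing with a strategy given by liveness. Among these continuations, the violations of $\varphi_T$ form a null set. A countable union finishes the proof. ∎

## C Appendix for Section 6

### Proof of Thm. 3

As before, it suffices to turn a convention as in (1) into a certificate, now in mode $\mathsf H$.

A *record* consists of a number $N$, a path, and an assignment of an agent in $[N]$ to each turn. Given a record, let $Y_i$ be the set of modules that can claim Agent $i$'s turns. Here a module's policy is run as Agent $i$ of $N$ and is shown the record's schedule. Properties (P1)–(P3) hold for the same reasons as before. In particular, a deployment $\tau$ has a possible run with this record if and only if $\tau(i)\in Y_i$ for all $i$.

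If the record is extended by Agent $i$ moving to $u$, only $Y_i$ changes. Call its new value $Y_i^u$. By (P1), $Y_i=\bigcup_u Y_i^u$.

A record is *$(U,k)$-ambiguous* if every $Y_i$ meets every team of $U$, and at least $k$ agents are *spare*, meaning that $Y_i\supseteq\bigcup U$. Let $Z_k(U)$ be the set of last vertices of such records, over all $N$. These finite sets decrease with $k$. Choose $k\geq|L|$ such that $Z_k(U)=Z_{k+1}(U)$ for every $U\subseteq K$.

For each $T\in U$, a $(U,k)$-ambiguous record belongs to a possible run of a deployment of $T$: choose $\tau(i)\in Y_i\cap T$, using the spare agents to make $\tau$ surjective. By (P3), $Z_k(U)\subseteq\mathrm{Win}_T$, the set of vertices from which the system wins $\varphi_T$. Define
$$Z(\emptyset)=V,\qquad Z(\{T\})=\mathrm{Win}_T,\qquad Z(U)=Z_k(U)\ \text{ for }|U|\geq2.$$
Then $Z_k(U)\subseteq Z(U)$ always, and (C1) holds. The record with $k$ agents and path $v_{\mathsf{init}}$ shows that $v_{\mathsf{init}}\in Z(K)$. For singletons, (C2) and (C3) hold because a winning strategy never leaves $\mathrm{Win}_T$.

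Let $|U|\geq2$ and $v\in Z(U)$. Take a $(U,k+1)$-ambiguous record ending at $v$.

**Condition (C2).** Let $v$ be a system vertex and $j$ a spare agent. Choose $f$ with $\ell\in Y_j^{f(\ell)}$ for all $\ell\in\bigcup U$. If $j$ moves to $u$, the extended record is $(U[f^{-1}(u)],k)$-ambiguous. Hence $u\in Z(U[f^{-1}(u)])$.

**Condition (C3).** For $T\in U$, take a possible run of a deployment $\tau$ of $T$ with this record. The induced strategy wins $\varphi_T$. We show that the sets $Y_i\cap\bigcup U$ do not change as long as all new turns occur at quiet vertices. The record then remains $(U,k+1)$-ambiguous, and the path remains in $Z(U)$.

Consider a quiet vertex with successor $a\in Z(U)$. There is an open module, and $R(U,T)$ contains all open modules. As for $(*)$, it follows that $a$ is the only successor in $Z(U[\ell])$, now for every $\ell\in\bigcup U$.

Let $i$ be any agent and $\ell\in Y_i^b\cap\bigcup U$. The record extended by $i$ moving to $b$ is $(U[\ell],k)$-ambiguous, so $b=a$. Taking $\ell=\tau(i)$ shows that the scheduled agent moves to $a$. Taking all $\ell$ shows that $Y_i^a\cap\bigcup U=Y_i\cap\bigcup U$. ∎

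## D Appendix for Section 7

### D.1 Upper bounds in Thm. 4

By Thms. 1 and 3, we need to compute $W_{d^*}(K)$. To compute $W_d(U)$, start with the largest set $Z$ satisfying (I1). Repeatedly delete the vertices from which the system does not win $\mathsf{Goal}_T(Z)$ for some $T\in U$. By monotonicity, no vertex of an invariant is ever deleted, and the final set is an invariant. Each test is an instance of Fact 1. Ballots are found by enumerating the maps $L\to E(v)$, and the sets $W_{d-1}(\cdot)$ are computed recursively. The same computation yields the ballot-and-poll convention.

*Basic objectives.* Represent $U$ by the list of at most $d^*$ constraints that produced it from $K$. Each has the form "meets $X$" or "omits $\ell$". We can list the teams of $U$ and find its open modules by enumerating the subsets of $L$. Membership in $K_{\mathsf{real}}$ is decided by Fact 1. Each recursive call needs polynomial space, and the recursion depth is $d^*$. The problem is therefore in PSPACE.

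*LTL objectives.* Translate each formula into a nondeterministic Büchi automaton and determinize it [19]. The product arena has doubly exponential size and exponentially many colours. There are at most $2^{2^{|L|}}$ sets $U$, so the table of all $W_d(U)$ with $d\le d^*$ has doubly exponential size. By Fact 1, each entry takes doubly exponential time, as does computing $K_{\mathsf{real}}$.

### D.2 Lower bounds in Thm. 4

Let $\Psi=Q_1x_1\dots Q_nx_n\,\psi$ be a quantified Boolean formula, with $\psi$ a conjunction of nonempty clauses. We build an instance that has a sound path-aware convention if $\Psi$ is true, and no sound full history-aware convention if $\Psi$ is false. This proves hardness for all three classes.

**The graph.** A *test* is a pair $p=(c,j)$ or $p=(x,j)$, where $c$ is a clause, $x$ is a universal variable, and $j\in[n+1]$. There are vertices $s_1,\dots,s_{n+1}$, with $s_1$ initial and $s_{n+1}$ a sink, and one vertex for each literal.

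- If $x_i$ is existential, $s_i$ has edges to $x_i$ and $\neg x_i$.
- If $x_i$ is universal, $s_i$ leads into a chain of *test vertices*, one for each $p=(x_i,j)$. The vertex for $p$ has two new successors, $e_p$ and $z_p$. Vertex $e_p$ leads to $x_i$. Vertex $z_p$ leads to the next test vertex, or to $\neg x_i$ if $j=n+1$.
- From each literal $\lambda\in\{x_i,\neg x_i\}$, a path leads to $s_{i+1}$. It has one test vertex for each $p=(c,j)$ with $\lambda\in c$. That vertex has a second edge, to a sink $e_p$. For these tests, put $z_p=s_{n+1}$.

To *pass* a test vertex for $p$ is to take its successor other than $e_p$. A path to $s_{n+1}$ defines a truth assignment through the literal vertices it visits.

**The teams.** For each test $p$, the family $K$ contains two teams, $A_p$ and $B_p$. Team $A_p$ has a private module whose objective is to avoid $z_p$. Team $B_p$ has a private module whose objective is to avoid $e_p$. For every two teams of different tests, add a module with the trivial objective to exactly those two teams. Thus two teams are disjoint if and only if they are *partners* $A_p$ and $B_p$. The instance has polynomial size.

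**If $\Psi$ is true.** At existential vertices $s_i$, all modules follow one winning strategy of the existential player. At a test vertex for $p$, the modules of $A_p$ propose $e_p$ and all others pass.

Team $B_p$ never reaches $e_p$, because it is disjoint from $A_p$. Team $A_p$ never passes a test vertex for $p$. For $p=(x,j)$, it therefore avoids $z_p$. For $p=(c,j)$, reaching $s_{n+1}$ would produce an assignment satisfying $c$, which requires passing such a vertex. So the convention is sound.

**If $\Psi$ is false.** Suppose that a full history-aware convention is sound. Take $N=|V|+|L|$, and consider the schedule that selects a new agent at every turn until a sink is reached. After each path, and for each module, fix a move that the next agent proposes with positive probability when running that module. Call it the module's *vote*.

A team *survives* a path if every move on it is the vote of one of its modules. The path is then possible for a deployment of that team: assign the scheduled agents accordingly, and use the remaining agents for surjectivity. Hence the path is safe for the team. Note also that following the unanimous vote of a team eliminates no team except its partner.

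We construct a path to $s_{n+1}$ that follows a winning strategy of the universal player. It maintains that $B_p$ is a survivor whenever a test vertex for $p$ is reached.

- At an existential vertex $s_i$, take a move that eliminates no survivor, if there is one. Otherwise, each of the two moves is the unanimous vote of a survivor. These two teams are disjoint, so they are partners $A_p,B_p$. Follow $B_p$, which eliminates only $A_p$.
- At a test vertex for $p$, safety forces all modules of $B_p$ to vote for passing. Passing therefore eliminates at most $A_p$. We always pass, with the following exception.
- Suppose that the universal strategy sets $x_i$ to true. On arrival at $s_i$, teams $A_{(x_i,j)}$ can have been eliminated only at existential vertices, at most one at each. So $A_p$ survives for some $p=(x_i,j)$. Pass the earlier vertices of the chain. At the vertex for $p$, safety forces all modules of $A_p$ to vote for $e_p$. Follow them. This eliminates only $B_p$, whose test vertex is never visited again.

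The resulting assignment falsifies some clause $c$, so the path has visited no test vertex for any $(c,j)$. The $n+1$ teams $A_{(c,j)}$ can thus have been eliminated only at existential vertices, and one of them survives. But the path ends at $s_{n+1}$, which is unsafe for that team. This is a contradiction.

**All realizable teams.** Add a new initial environment vertex, with one edge to $s_1$ and one into a complete graph with self-loops. The vertices of this complete graph are system vertices, one for each team of $K$. Each module additionally requires that the vertices of teams not containing it be visited only finitely often.

In the complete graph, a team can win if and only if it is a subset of a member of $K$, and it then wins from every vertex. Every member of $K$ can also win from $s_1$. So $K_{\mathsf{real}}$ consists of the nonempty subsets of members of $K$.

If $\Psi$ is true, use Corollary 1 in the complete graph and the convention above from $s_1$. The latter is sound for subteams, because every finite path a subteam can produce is possible for the full team. If $\Psi$ is false, the environment moves to $s_1$ and the argument above applies.

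**LTL.** Deciding the winner of a two-player game with an LTL objective $\chi$ is 2EXPTIME-hard (see [20]). By determinacy, sure and almost-sure winning coincide in such games. With one module and one listed team, a sound convention exists exactly when the system wins.

For $K_{\mathsf{real}}$, let the environment first choose between this game and the lobby of Example 3. The three modules keep their objectives in the lobby. In the game, module 3 requires $\chi$ and the others require nothing. If the system wins $\chi$, all pairs are realizable, and no convention is sound by Example 3. Otherwise, every realizable team is a subset of $\{1,2\}$, and taking $e_3$ in the lobby is sound. Hardness follows because 2EXPTIME is closed under complement. ∎
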